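# Exact Hierarchy of In-Gap States in the Zn-Doped Frustrated Spin-Peierls Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dimerized $J_1$-$J_2$ Heisenberg chain with a concentration $x$ of independent non-magnetic impurities is solved in the large dimerization limit. For any arrangement of impurities, the in-gap levels split at successive integer powers of the ratio $\epsilon$ of weak to strong exchange, following an explicit rule. When $J_2$ is less than half the weak exchange, the density of spins that remain free at each power is found in closed form for every $x$. This gives the plateaus of the Curie constant, entropy and magnetization. For small $x$ the result becomes
$$T\chi\simeq\frac{x^2}{8}\coth^2\!\Big[\sqrt{x/2}\,\Big(1+2x\frac{\ln T}{\ln\epsilon}\Big)\Big],$$
which joins the free-spin regime, the random singlet regime and a final Curie tail. The final Curie constant, $x^2(1-x)/[4(2-x^2)]$, is shown to be exact at every dimerization under the same condition on $J_2$, including the parameters used for CuGeO$_3$. Beyond that condition, at large dimerization and small $x$, it jumps to $x/12$.

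## I. INTRODUCTION

A few percent of Zn substituting for Cu removes the activated susceptibility of the spin-Peierls compound CuGeO$_3$ [1] and of the ladder compound SrCu$_2$O$_3$ [2]. Martins, Dagotto and Riera [3] traced this effect to the "loose" spins left behind when impurities break singlets. They diagonalized chains of up to 20 sites with two impurities and found levels inside the gap. They then argued that the loose spins form a random antiferromagnetic chain, and predicted power laws at low temperature.

Later work refined this picture. The decimation method of Dasgupta and Ma [4], as solved by Fisher [5], gives $\chi\sim1/(T\ln^2T)$ for a random antiferromagnetic chain. Fabrizio and Mélin [6] obtained this law exactly for an XX version of the doped chain, in which every impurity is bridged by a bond, and also treated the doped chain by decimation. Their solvable model has neither frustration nor breaks.

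Frustration is not obviously harmless. Normand and Mila [7] found ferromagnetic couplings between loose spins at $J_2=0.5J_1$, and numerical decimation of random zigzag chains leads away from the random singlet phase [8]. I know of no earlier solution that keeps the isotropic exchange, the frustration and the breaks caused by adjacent impurities.

In this paper the model of Ref. [3] is treated with all three. The hierarchy of in-gap levels is derived from the microscopic Hamiltonian, including the cases of equal neighboring couplings, where pairwise decimation fails. The impurity average is then carried out exactly at every concentration. These two results are asymptotic in the dimerization. At the weak dimerization of CuGeO$_3$, only the $T\to0$ limit is obtained.

The Hamiltonian is
$$
H=J_1\sum_i[1-\delta(-1)^i]\,\eta_i\eta_{i+1}\,{\bf S}_i\cdot{\bf S}_{i+1}+J_2\sum_i\eta_i\eta_{i+2}\,{\bf S}_i\cdot{\bf S}_{i+2}. \tag{1}
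$$
The spins are $1/2$, and $0\le\delta<1$. The $\eta_i$ are independent, equal to 0 with probability $x\in(0,1)$ and to 1 otherwise. Energies are measured in units of the strong exchange $J_1(1+\delta)$. The weak exchange is then $\epsilon=(1-\delta)/(1+\delta)$, and I write $J_2=\gamma\epsilon$ with $\gamma>0$.

The large dimerization limit means $\epsilon\to0$ at fixed $\gamma$. The large-$\delta$ example of Ref. [3] has $\gamma=0.48$. Its CuGeO$_3$ parameters, $\delta=0.03$ and $J_2=0.24J_1$, give $\gamma\approx0.25$. The susceptibility per lattice site is defined by $T\chi=\langle(S^z_{\rm tot})^2\rangle/N$, with $N\to\infty$.

## II. LARGE DIMERIZATION LIMIT

### A. Loose spins and their bonds

Call the two sites of a strong bond a *cell*. A cell is an intact dimer (D), has only its left or right spin (L or R), or is empty (E). Cells L and R hold the loose spins.

Neighboring cells are joined by a *link*, which carries the couplings of order $\epsilon$. A link is *broken* if it touches an E cell or joins an L cell to an R cell on its right. In both cases there are two consecutive vacancies. Broken links divide the chain into independent finite *segments*.

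In a segment, join consecutive loose spins by a *bond*. If $d$ dimers lie between them, the bond has *order* $d+1$. Its leading exchange will be shown to be $K\epsilon^{d+1}$, where
$$
K=\frac{vv'(1-2\gamma)^{d-1}}{2^d}\qquad(d\ge1). \tag{2}
$$
Each of the end factors $v,v'$ equals $\gamma$ if a vacancy separates that loose spin from the dimers, and $1-\gamma$ otherwise. For $d=0$, $K=1$ for RL and $K=\gamma$ for LL or RR.

Assume $\gamma\ne1/2,1$, so that no $K$ vanishes. Give the loose spins charges $Q_k=\pm1/2$, opposite across bonds with $K>0$ and equal across bonds with $K<0$. For $m=1,2,\dots$ apply the following rule.

**Step $m$.** Group the spins into maximal blocks joined by bonds of order $m$, counting an isolated spin as a block. Replace a block of total charge $Q\neq0$ by one spin of size $|Q|$ and charge $Q$. Delete blocks with $Q=0$. If two consecutive survivors are connected, through deleted blocks, by inter-block bonds of orders $m_1,\dots,m_r$, their new bond has order
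$$
m+\sum_{i=1}^r(m_i-m). \tag{3}
$$

For $\gamma<1/2$ the charges alternate. Even blocks then disappear and odd blocks leave a spin $1/2$. For example, step 1 turns bonds of orders $(3,1,4)$ into one bond of order 6, and turns $(3,1,1,4)$ into $(3,4)$.

**Theorem 1.** *Fix a segment and $\gamma\ne1/2,1$. There are $c,C>0$ such that, for all sufficiently small $\epsilon$ and every $m\ge0$, the following hold.*

*(i) The eigenstates within $C\epsilon^{m+1}$ of the ground energy span, as a representation of SU(2), the tensor product of the spins left after step $m$. For $m=0$ these are the loose spins. All other levels lie at least $c\epsilon^m$ above the ground energy.*

*(ii) On that space, $H$ is equivalent, by a unitary map commuting with rotations, to*
$$
{\rm const}+\epsilon^{m+1}\Big[\sum_{k:\ {\rm order}\ m+1}K_k\,{\bf S}_k\cdot{\bf S}_{k+1}+O(\epsilon)\Big],\qquad K_kQ_kQ_{k+1}<0 .
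$$

The proof must exclude two possibilities. Multi-spin terms generated at one step might compete with the bonds of a later step, and leading coefficients might cancel. One lemma deals with each.

### B. Two lemmas

**Lemma 1.** *Consider a row of blocks, each with an SU(2)-invariant Hamiltonian whose ground level is a single multiplet. Assign a variable $z_j$ to each junction between blocks. Let $H(z,\epsilon)$ be analytic near 0, SU(2) invariant, Hermitian for real arguments, and equal to the sum of the block Hamiltonians at 0. Suppose that, whenever $z_j=0$, it splits into a left and a right part, each depending only on $\epsilon$ and its own $z$'s.*

*Then its low levels are those of an SU(2)-invariant operator on the product of the ground multiplets,*
$$
H_{\rm eff}={\rm const}+\sum_I\Big(\prod_{j\in I}z_j\Big)W_I(z,\epsilon).
$$
*Here $I$ runs over the stretches from one non-singlet block to a later one. Each $W_I$ is analytic and acts only on the blocks of $I$.*

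*Proof.* Let $P(z,\epsilon)$ be the analytic spectral projector that continues the ground projector $P_0$. Use the standard effective Hamiltonian [9]
$$
H_{\rm eff}=(P_0PP_0)^{-1/2}\,P_0PHPP_0\,(P_0PP_0)^{-1/2}.
$$
At $z_j=0$ both $P$ and $P_0$ are tensor products, so $H_{\rm eff}$ also splits into a left and a right part.

Expand $H_{\rm eff}$ in monomials in $z$. The coefficient of a monomial is unchanged when the variables absent from it are set to zero. The splitting therefore forces the variables of each non-constant monomial to be consecutive, and its coefficient to act only on the blocks they touch.

If at most one of these blocks is not a singlet, the coefficient is a scalar by Schur's lemma. The $z$-independent term is a sum of single-block operators, so it is also a scalar. Assign every other monomial to the stretch between its first and last non-singlet blocks. It contains all the $z_j$ of that stretch. ∎

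**Lemma 2.** *Let $H_b=\sum_kK_k{\bf S}_k\cdot{\bf S}_{k+1}$ be an open chain of spins of sizes $|Q_k|$, with $K_kQ_kQ_{k+1}<0$. Put $\tau_k={\rm sgn}\,Q_k$ and $Q=\sum_kQ_k$. The ground level is a single multiplet of spin $|Q|$.*

*(a) If $Q\ne0$, then ${\bf S}_k$ projects on this multiplet as $g_k{\bf S}_{\rm tot}$, with $g_k\tau_kQ>0$.*

*(b) If $Q=0$, the end-to-end response*
$$
X=-2\sum_{n\ne0}\frac{\langle0|S^z_{\rm last}|n\rangle\langle n|S^z_{\rm first}|0\rangle}{E_n-E_0}
$$
*satisfies $X\tau_{\rm first}\tau_{\rm last}<0$.*

*Proof.* The couplings are antiferromagnetic between the classes $\tau=\pm1$ and ferromagnetic within them. For any connected system of this kind, the Lieb–Mattis theorem [10] gives a unique ground multiplet of spin $|Q|$.

Rotate the spins with $\tau=-1$ by $\pi$ about $z$. In each $S^z$ sector, $e^{-\beta H_b}$ and the lowest state then have strictly positive entries. The operator $\tau_kS_k^+$ has non-negative entries. For $Q=0$, isotropy gives
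$$
X=-\int_0^\infty d\beta\,\langle0|S^-_{\rm last}\,e^{-\beta(H_b-E_0)}\,S^+_{\rm first}|0\rangle ,
$$
and (b) follows.

For $Q\ne0$, $g_k$ is proportional to the matrix element of $S_k^+$ between two such positive states, so it never vanishes. This remains true along the straight path from $H_b$ to ${\bf S}_A\cdot{\bf S}_B-{\bf S}_A^2-{\bf S}_B^2$, where $A$ and $B$ are the two classes. At that endpoint, ${\bf S}_A$ and ${\bf S}_B$ are maximal and antiparallel, and $g_k$ has the sign of $\tau_kQ$. Continuity gives (a). ∎

### C. Proof of Theorem 1

Call a spin chain *graded* if, up to a constant, its Hamiltonian is
$$
\sum_I\epsilon^{\mu(I)}W_I(\epsilon),\qquad \mu(I)=\sum_{k\in I}\mu_k . \tag{4}
$$
Here $I$ runs over non-empty intervals of bonds, and the $\mu_k\geq1$ are integers. Each $W_I$ is analytic, SU(2) invariant and supported on the spins of $I$. For single bonds we require $W_k(0)=K_k{\bf S}_k\cdot{\bf S}_{k+1}+{\rm const}$, with $K_kQ_kQ_{k+1}<0$.

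We show by induction that, after step $m$, the low-energy Hamiltonian is $\epsilon^m$ times a graded one, with $\mu_k$ equal to the order of bond $k$ minus $m$.

*Inductive step.* Divide Eq. (4) by $\epsilon$. For the bonds with $\mu_k\ge2$, treat $z_k=\epsilon^{\mu_k-1}$ as independent variables. The result is
$$
\sum_I\epsilon^{|I|-1}\Big(\prod_{k\in I,\ \mu_k\ge2}z_k\Big)W_I(\epsilon).
$$
At $z=\epsilon=0$, only the Heisenberg blocks formed by bonds with $\mu_k=1$ remain. Lemma 2 gives their ground multiplets, and Lemma 1 applies. Substituting back for $z_k$ gives the form (4) again. The new $\mu$ of a bond is the sum of $\mu_k-1$ over the junctions it crosses, which is Eq. (3).

It remains to find the new single-bond coefficients. Take two surviving blocks separated by $r-1$ singlet blocks, with junction couplings $z_1K_1,\dots,z_rK_r$. We need the coefficient of $z_1\cdots z_r$, with $\epsilon$ and all other $z$'s equal to zero.

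Attach the singlet blocks one at a time from the left. Let $g^{(i)}$ be the projection factor of the last spin on the ground multiplet after $i$ of them are attached. First-order perturbation theory in $z_i$, in the state of maximal $S^z$, gives
$$
g^{(i)}=z_iK_iX_i\,g^{(i-1)}+O(z_i^2).
$$
Excited states of the left part do not contribute, because the measured spin acts only on the new block.

To first order in $z_r$, the last junction splits the levels by $z_rK_r\,g^{(r-1)}g'\,{\bf S}\cdot{\bf S}'$. Here ${\bf S},{\bf S}'$ are the surviving spins, and $g'$ is the projection factor of the first spin of the right block. An invariant operator on two spins is determined by its eigenvalue for each total spin. Hence the required coefficient is $K_{\rm new}{\bf S}\cdot{\bf S}'$, with
$$
K_{\rm new}=g^{(0)}K_1X_1K_2\cdots X_{r-1}K_r\,g' . \tag{5}
$$
By Lemma 2 no factor vanishes. Each $\tau$ occurs twice in the product of signs, and there are $2r-1$ explicit minus signs. Thus $K_{\rm new}QQ'<0$, and the new chain is graded.

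*Initial step.* Apply Lemma 1 to Eq. (1), with the cells as blocks and one variable $z_j=\epsilon$ for each link. This gives the form (4), with $\mu_k$ equal to the number of links in bond $k$.

The coefficients follow from the same first-order recursion. A cell with projection factors $(g_l,g_r)$ exerts fields $z(g_r+\gamma g_l)$ and $z\gamma g_r$ on the left and right sites of the next cell. A dimer has $X=1/2$ and responds with
$$
g_r'=-g_l'=\tfrac z2\,(g_r+\gamma g_l-\gamma g_r).
$$
Start from $(1,0)$ for an L cell or $(0,1)$ for an R cell. The first dimer contributes $v/2$, each further dimer contributes $(1-2\gamma)/2$, and the last link contributes $v'$. This proves Eq. (2) and starts the induction.

Statement (ii) is now the leading part of Eq. (4). The states discarded at step $m$ lie above a block gap of order $\epsilon^m$, while the retained band has width $O(\epsilon^{m+1})$. This gives (i). At most one spin is left after finitely many steps, so the constants can be chosen independently of $m$. ∎

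The initial step also fixes the total spectral weight inside the gap. Projected on the low-energy space, $S_i^z$ tends to itself on a loose spin and to zero on a dimer. The momentum average of $S^{zz}(q,\omega)$ therefore has in-gap weight tending to $x(1-x)/4$ per site.

## III. AVERAGE OVER THE IMPURITIES

In this section $\gamma<1/2$, so all surviving spins are $1/2$. Let $\nu_m$ be their mean number per cell after step $m$. Put
$$
a=x(1-x),\qquad p=(1-x)^2,\qquad b=1+a^2 .
$$
The cells D, L, R, E have probabilities $p,a,a,x^2$, and $\nu_0=2a$. Since $b-p>2a$, we may define $\lambda>1$ and $\rho>\lambda$ by
$$
(b-p\lambda)(b-p/\lambda)=4a^2,\qquad 2a\rho=b\lambda-p . \tag{6}
$$

**Theorem 2.** *For every $x\in(0,1)$ and $m\ge1$,*
$$
\boxed{\;\nu_m=\frac{2x^2(1-x)}{2-x^2}+\frac{2a(2+a)(1-x^2)}{2-x^2}\,
\frac{\lambda^m(\rho-1)(\rho-\lambda)}{(\rho\lambda^m-1)(\rho\lambda^m-\lambda)}\;} \tag{7}
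$$
*As $\epsilon\to0$, the infinite chain has the following properties.*

*(a) For $m\geq0$ and $\epsilon^{m+1}\ll T\ll\epsilon^m$, $T\chi\to\nu_m/8$, and the entropy per site tends to $(\nu_m/2)\ln2$. At $T=0$, in a field $\epsilon^{m+1}\ll h\ll\epsilon^m$, the magnetization per site tends to $\nu_m/4$.*

*(b) Uniformly in $m\ge1$ and in $\epsilon^{m+1/2}\le T\le\epsilon^{m-1/2}$,*
$$
\nu_m-o(1)\le 8T\chi\le\nu_{m-1}+o(1).
$$

### A. Counting the surviving spins

Decimation is known to select the large extrema of a random walk [11]. A lattice form of this idea lets us count the survivors in a single pass, with ties and breaks included.

Fix $m\ge1$. Read the chain from left to right, keeping a counter $u\in\{0,\dots,m\}$ and a sign $\sigma$:

- At a loose spin, $u\to m-u$ and $\sigma\to-\sigma$.
- At an unbroken link with $u<m$, $u\to u+1$.
- At a broken link, or at a link reached with $u=m$, there is an *overflow*, and we set $u=m$, $\sigma=+1$.

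*The number of survivors after step $m$ equals the number of overflows reached with $\sigma=-1$.*

To prove this, regard the two ends of a segment as bonds of infinite order. Steps $1,\dots,m$ consist of repeatedly replacing three bonds of orders $l,k,r$, with $k\le\min(l,r,m)$, by one bond of order $l-k+r$.

Enter such a triple with counter $u$. After the first bond the counter is $u_1=\min(u+l,m)\ge k$. The middle bond therefore cannot overflow, and the third bond starts at $u_1-k$. Because $r\ge k$, the final counter is $\min(u+l-k+r,m)$, and an overflow occurs exactly when $u+l-k+r>m$. The two sign changes cancel. The single bond thus gives the same final state and the same count.

After all replacements every bond has order greater than $m$ and overflows. Each survivor is then counted once, which proves the assertion.

Between consecutive overflows, the signs with which loose spins are reached are $+,-,+,\dots$. Their sum is 1 if the next overflow is reached with $\sigma=-1$, and 0 otherwise. Hence $\nu_m$ is the mean per cell of the sign with which a loose spin is reached.

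### B. Solution of the recursion

Broken links reset the process, so it has a well-defined stationary state. Let $G_u^+$ be the probability that the counter equals $u$ just after a link, given that the next cell is D or L. Let $G_u^-$ be the same probability weighted by $\sigma$. Define $\tilde G_u^\pm$ likewise, given that the next cell is R.

Here $1\le u\le m$. Write $\bar u=m+1-u$ and $s=\pm$. Conditioning on the preceding cell gives
$$
\begin{aligned}
G_u^s&=pG^s_{u-1}+sa\,(G^s_{\bar u}+\tilde G^s_{\bar u})+(pG_m^++x^2)\,\delta_{um},\\
\tilde G_u^s&=G_u^s-sa\,G^s_{\bar u}+a\,\delta_{um}.
\end{aligned}
$$
The term $pG^s_{u-1}$ is absent for $u=1$. The second line accounts for the broken LR link. By the preceding subsection,
$$
\nu_m=a\sum_u(G^-_u+\tilde G^-_u)=a^2+a(2+a)\sum_uG_u^- . \tag{8}
$$

Eliminate $\tilde G$ and use $a^2=px^2$. With the definitions $G_0^s=sx^2$ and $bY=pG_m^++x^2$, one finds
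$$
bG_u^s-pG^s_{u-1}-2sa\,G^s_{\bar u}=bY\delta_{um},\qquad 1\le u\le m. \tag{9}
$$
For given $Y$ this system is diagonally dominant, so its solution is unique. Equation (6) implies $\rho(b-p\lambda)=2a\lambda$. Substitution then verifies that
$$
G_u^s=Y\delta_{um}+\frac Zp\,\frac{\lambda^u+s\rho\lambda^{m-u}}{\rho\lambda^m+s},\qquad Z=a^2+2aY .
$$

Put $r_s=(\lambda^m+s\rho)/(\rho\lambda^m+s)$ and $w=(b-p)/(2a)$. The definition of $Y$ becomes $(b-p)Y=x^2+Zr_+$, so
$$
Z=\frac{x^2+a^2w}{w-r_+}.
$$
Summing Eq. (9) for $s=-$ gives
$$
(b-p+2a)\sum_uG_u^-=x^2-a^2+Z(r_+-r_-).
$$
Since $a(2+a)/(b-p+2a)=(1-x^2)/(2-x^2)$, Eq. (8) becomes
$$
\nu_m=\frac{2x^2(1-x)}{2-x^2}+\frac{1-x^2}{2-x^2}\,Z(r_+-r_-). \tag{10}
$$

Equation (6) also implies $w\rho-1=(\rho-w)\rho/\lambda$. Therefore
$$
w-r_+=\frac{(\rho-w)(\rho\lambda^{m}-\lambda)}{\lambda(\rho\lambda^m+1)},\qquad
r_+-r_-=\frac{2(\rho^2-1)\lambda^m}{\rho^2\lambda^{2m}-1}.
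$$
Thus $Z(r_+-r_-)$ is an $m$-independent multiple of $\lambda^m/[(\rho\lambda^m-1)(\rho\lambda^m-\lambda)]$. To fix the multiple, evaluate these algebraic expressions at $m=0$, where $r_\pm=\pm1$. The result is $2(x^2+a^2w)/(w-1)=2a(2+a)$. This proves Eq. (7).

As a check, $\nu_1=2a(1-a-a^2)/(1+a)^2=2a-6a^2+\dots$. This agrees with the removal of two spins by each adjacent pair LL, RR or RL.

### C. Thermodynamics

For one segment, the statements in (a) follow from Theorem 1(i), with $\nu_m$ replaced by that segment's number of survivors.

For (b), apply Theorem 1 with $m-1$ in place of $m$. The discarded levels have Boltzmann weights at most $\exp(-c\epsilon^{-1/2})$. The error term in (ii) is $O(\epsilon^{1/2}T)$. The Gibbs state therefore approaches that of decoupled open antiferromagnetic blocks.

A block of $n$ spins obeys, at every temperature,
$$
\tfrac14(n\bmod2)\le\langle(S^z_{\rm tot})^2\rangle\le\tfrac14n .
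$$
The lower bound follows from parity. For the upper bound, use the loop representation of Aizenman and Nachtergaele [12], in which $4\langle(S^z_{\rm tot})^2\rangle$ is the mean sum of the squared imaginary-time winding numbers of the loops. For an open antiferromagnetic chain the loops are simple curves on a cylinder. Each winds at most once, and at most $n$ of them wind.

Summing over blocks proves (b) for one segment. The convergence is uniform in $m$ because a segment has only finitely many non-trivial steps.

Finally, quantities per site in the infinite chain are averages over segments. The length $\ell$ of a segment has an exponential tail, and all the quantities considered are bounded by $\ell^2$. Dominated convergence completes the proof of Theorem 2. ∎

### D. Small concentration

Write $\lambda=e^\kappa$ and $\rho=e^\phi$. Equation (6) gives
$$
\cosh\kappa-1=\frac{(b-p)^2-4a^2}{2bp},\qquad \sinh\phi=\frac b{2a}\sinh\kappa .
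$$
Hence $\kappa=\sqrt{8x^3}\,[1+O(x)]$ and $\phi=\sqrt{2x}\,[1+O(x)]$. The last fraction in Eq. (7) equals
$$
\frac{\sinh\frac\phi2\,\sinh\frac{\phi-\kappa}2}{\sinh\frac{\phi+m\kappa}2\,\sinh\frac{\phi+(m-1)\kappa}2}.
$$
Both arguments in the denominator are $\theta[1+O(x)]$, with $\theta=\sqrt{x/2}\,(1+2xm)$. It follows that $\nu_m=x^2\coth^2\theta\,[1+O(x)]$, uniformly in $m\geq0$. Theorem 2(b) now gives, uniformly for $T\le\epsilon^{1/2}$,
$$
T\chi=\frac{x^2}8\coth^2\!\Big[\sqrt{x/2}\,(1+2xt)\Big]\,[1+O(x)]+o(1),\qquad t=\frac{\ln T}{\ln\epsilon}. \tag{11}
$$
The term $o(1)$ vanishes as $\epsilon\to0$ at fixed $x$.

## IV. REALISTIC PARAMETERS

The first term of Eq. (7) does not require large dimerization.

**Theorem 3.** *Let $0\le\delta<1$ and $0<J_2<J_1(1-\delta)/2$. The ground level of a segment is a single singlet if the segment has an even number of spins, and a single doublet otherwise. Consequently, for every $x$,*
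$$
\lim_{T\to0}T\chi=\frac{x^2(1-x)}{4(2-x^2)}. \tag{12}
$$

The Lieb–Mattis theorem does not apply, because of $J_2$. The proof uses instead the sign-free representation that Nakamura found for Monte Carlo simulations of the undoped chain [13]. It is written here in an algebraic form that allows vacancies.

*Proof.* Number the spins of the segment $1,\dots,\ell$, skipping vacancies. Let $A_j$ couple spins $j,j+1$, and let $B_j$ couple spins $j-1,j+1$, with $B_1=B_\ell=0$.

If bond $j$ jumps over a vacancy, then $A_j=J_2$ and $B_j=B_{j+1}=0$. Otherwise $A_j\ge J_1(1-\delta)$, while each $B$ is 0 or $J_2$. In both cases $A_j>B_j+B_{j+1}$.

Define $O_j^\alpha=-4S_j^\alpha S_{j+1}^\alpha$ for $\alpha=x,y,z$. These operators square to one and satisfy $O_j^xO_j^y=O_j^z$. Two of them anticommute if they sit on adjacent bonds and have different $\alpha$, and commute otherwise. In terms of them,
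$$
H=-\frac14\sum_{j\ {\rm even},\,\alpha}A_jO_j^\alpha-\frac14\sum_{j\ {\rm odd},\,\alpha}O_j^\alpha\big(A_j-B_jO^\alpha_{j-1}-B_{j+1}O^\alpha_{j+1}\big).
$$

The odd-bond operators generate an abelian group of order $4^{\lfloor\ell/2\rfloor}$. Its elements are $U=\prod_{j\ \rm odd}O_j^{\alpha_j}$, where $\alpha_j=0$ denotes the identity. Let $|\Phi\rangle$ have a singlet on every even bond. Each $U|\Phi\rangle$ is an eigenvector of all even-bond operators. Because of the singlets, $\langle\Phi|U|\Phi\rangle$ vanishes unless all the $\alpha_j$ are equal.

For even $\ell$, polarize the unpaired spin 1 along $z$ and the unpaired spin $\ell$ along $x$. The common $\alpha_j$ must then be 0, so the vectors $U|\Phi\rangle$ form an orthonormal basis.

For odd $\ell$, the last singlet already forces $\alpha_j=0$. Taking spin 1 up or down gives orthonormal bases of two complementary invariant subspaces. The matrix of $H$ is the same in both.

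In these bases the only off-diagonal elements connect $U$ to $O_j^\alpha U$. They equal $-\frac14(A_j\pm B_j\pm B_{j+1})<0$, and they connect the whole group. By the Perron–Frobenius theorem, the ground level has dimension one for even $\ell$ and two for odd $\ell$. Rotation invariance makes it a singlet or a doublet.

A segment starts at a given site with probability $x^2(1-x)$. After each spin it ends with probability $x^2$, so it is odd with probability $1/(2-x^2)$. Each doublet contributes $1/4$ to $\langle(S^z_{\rm tot})^2\rangle$. Dominated convergence gives Eq. (12). ∎

This count agrees with the $m\to\infty$ limit of Eq. (7), which it checks independently. The next result shows that the bound on $J_2$ cannot be relaxed at large dimerization.

**Theorem 4.** *For $\gamma>1/2$ and $\gamma\ne1$,*
$$
\lim_{\epsilon\to0}\lim_{T\to0}T\chi=\frac x{12}\,[1+O(\sqrt x)] . \tag{13}
$$

*Proof.* By Theorem 1, a segment of total charge $Q$ contributes $(Q^2+|Q|)/3$ to $\langle(S^z_{\rm tot})^2\rangle$ in this limit.

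For consecutive loose spins, put $\zeta=-{\rm sgn}\,K$ if they are in the same segment, and $\zeta=0$ otherwise. Given the types L or R of all loose spins, the $\zeta$'s are independent. A stretch of exactly $d$ dimers has probability $2ap^d$, and the sign of Eq. (2) alternates with $d$. The conditional mean of $\zeta$ therefore has modulus at most $2a+2ap/(1+p)\le3a$.

The cross term in $Q^2$ between loose spins $n$ bonds apart is a product of $n$ such variables. Its mean is thus at most $(3a)^n$ times a diagonal term. Hence the mean of $\sum Q^2$ per cell is $(a/2)[1+O(x)]$.

There are $O(x^2)$ segments per cell, so the Cauchy–Schwarz inequality bounds the mean of $\sum|Q|$ per cell by $O(x^{3/2})$. Dividing by 3, and by two sites per cell, gives Eq. (13). ∎

## V. COMPARISON WITH EARLIER RESULTS AND EXPERIMENTAL PREDICTIONS

Equation (11) contains three regimes.

| Range of $t=\ln T/\ln\epsilon$ | $T\chi$ | Regime |
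|---|---|---|
| $t\ll x^{-1}$ | $x/4$ | one free spin per impurity [3] |
| $x^{-1}\lesssim t\ll x^{-3/2}$ | $x/[4(1+2xt)^2]$ | random singlets [5,6] |
| $t\gg x^{-3/2}$ | $x^2/8$ | one free spin per odd segment |

The random singlet law is therefore valid for the frustrated Heisenberg model in this limit, but only in an intermediate window. The power law $\chi\sim T^{-\alpha}$ with $\alpha<1$, proposed in Ref. [3], does not hold as $T\to0$ for independent impurities.

Without $J_2$ every impurity cuts the chain, and the final Curie constant is $x(1-x)/[4(2-x)]$ [14]. Equation (12) shows that any $J_2$ below half the weak exchange reduces it to order $x^2$. At $x=2\%$ it is $4.9\times10^{-5}$, one hundredth of the loose-spin value.

Above that threshold, Eq. (13) restores a constant of order $x$. Its value is the one Sigrist and Furusaki obtained for depleted ladders [15]. The triplet ground states of Ref. [7] were found on this side of the threshold.

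For strongly dimerized compounds, Theorem 2 predicts a staircase in $T\chi$, in the entropy and in the low-field magnetization. Its heights depend only on $x$. In CuGeO$_3$ itself, interchain couplings produce Néel order, so Eq. (12) describes the single-chain model and not the ordered material.

## VI. CONCLUSIONS AND EXTENSION TO LADDERS

The loose-spin picture of Zn doping has been made exact for Eq. (1) at large dimerization. Theorem 1 gives the order of magnitude and the spin content of the in-gap levels for any impurity pattern. Equation (7) counts the remaining free spins at every scale and concentration. Its low-temperature limit holds at every dimerization, and at large dimerization it changes from order $x^2$ to order $x$ at $J_2=J_1(1-\delta)/2$.

Setting $\delta=1$ and $J_2=\epsilon$ in Eq. (1) gives a two-leg ladder with strong rungs. The proof of Theorem 1 carries over. RL links are then also broken, and Eq. (2) holds with $v,v'=\pm1$ and with $1-2\gamma$ replaced by $-2$. Large spins form, so the counting of Sec. III does not apply.

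The constants in Theorem 1 depend on the segment, and I have not shown that the limits $\epsilon\to0$ and $x\to0$ can be exchanged. I conjecture that Eq. (11) also holds as $x\to0$ at any fixed $\delta>0$ with $\gamma<1/2$. In that case $t$ would be replaced by $\xi\ln(1/T)$, where $\xi$ is the decay length, in cells, of the exchange between loose spins.
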